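\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Partial Difference Sets with Denniston Parameters\\ by Completing the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denniston's maximal arcs \cite{D1969} give a family of partial difference sets (PDS) in elementary abelian $2$-groups. Bao, Xiang and Zhao \cite{BXZ} used cyclotomy and elliptic quadrics to construct PDS with the analogous parameters in $\F_{q^m}\times\F_{q^{2m}}$, for every prime power $q$ and all $m\ge 2$, $1\le r<m$. In this paper, we give a short, self-contained proof of their theorem. We cut the set into pieces $y^{q^m+1}=sx$, indexed by the elements $s$ of an $r$-dimensional subspace $R$ of $\F_{q^m}$. Completing the square then reduces the character values of the set to sums of a single character over $R$, and such a sum is $0$ or $q^r$. The argument is the same in every characteristic. It needs no cyclotomy, no multiplicative characters and no results on quadrics.
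\end{abstract}

\section{Introduction}

Consider a group $G$ of order $v$, written multiplicatively with identity $e$, and a subset $D$ of size $k$. For $g\ne e$, count the pairs $(d_1,d_2)\in D\times D$ with $d_1d_2^{-1}=g$. If this number is $\lambda$ whenever $g\in D$ and $\mu$ whenever $g\notin D$, then $D$ is a $(v,k,\lambda,\mu)$-{\em partial difference set} (PDS). As usual, we identify a subset of $G$ with the sum of its elements in the group ring, and we write $D^{(-1)}$ for the set of inverses of the elements of $D$. The number just counted is then the coefficient of $g$ in $DD^{(-1)}$. A PDS with $e\notin D$ and $D^{(-1)}=D$ is {\em regular}, and its Cayley graph is strongly regular with the same parameters (see \cite{M1994}).

Throughout, $q$ is a power of a prime $p$, and $m,r$ are integers with $m\ge2$ and $1\le r<m$. We abbreviate
$$n=q^m,\qquad d=q^r,\qquad \ell=1+(n+1)(d-1)=q^{m+r}-q^m+q^r.$$
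The {\em Denniston parameters} are
\begin{equation}\label{par}
(v,k,\lambda,\mu)=\big(n^3,\ \ell(n-1),\ n-d+\ell(d-2),\ \ell(d-1)\big).
\end{equation}
They come from finite geometry. A {\em maximal arc} of degree $d$ in PG$(2,n)$ is a set of $\ell$ points that meets each line in $0$ or $d$ points, and the nonzero vectors representing these points form a PDS with parameters (\ref{par}). Such arcs exist when $n$ is even, by Denniston \cite{D1969}. They do not exist when $n$ is odd, by Ball, Blokhuis and Mazzocca \cite{BBM1997}.

The PDS nevertheless exist in odd characteristic. Davis, Huczynska, Johnson and Polhill \cite{DHJP} constructed them for $q$ an odd prime and $r\in\{1,m-1\}$, and De Winter \cite{DW} independently gave a geometric construction for $r=1$. Bao, Xiang and Zhao \cite[Theorem 3.2]{BXZ} then treated all $q$, $m$ and $r$. As De Winter pointed out, two-weight codes corresponding to the whole family (\ref{par}) had already been obtained by Bierbrauer and Edel \cite{BE}, starting from extended twisted BCH-codes. More recently, Li, Davis, Huczynska, Johnson and Polhill \cite{LDHJP} placed the sets of \cite{BXZ} in a larger family, using Gauss sums and the Davenport--Hasse lifting formula.

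The proof in \cite{BXZ} partitions the set according to the cyclotomic class of the first coordinate. It needs a theorem of Cossidente and Storme \cite{CS} that a certain quadric is elliptic, the character values of elliptic quadrics, a cyclotomic description of the quadric, and a lemma on its intersections with translates of an index set. In this paper, we prove the same theorem, for the same sets, without any of these. We partition the set according to the ratio $y^{n+1}/x$ of a point $(x,y)$. The character sum over each part can then be evaluated in closed form, and its dependence on the ratio is itself given by an additive character. Apart from the basic properties of characters, the proof uses only that the norm from $\F_{n^2}^*$ to $\F_n^*$ is $(n+1)$-to-one.

We claim no novelty for the sets or for their connection with the norm, which is already present in \cite{BXZ,DHJP,DW,LDHJP}. Indexing a pencil of quadrics by an additive subgroup is Denniston's idea \cite{D1969}. The two lemmas of Section 2 are classical, and we include their short proofs. Our contribution is the computation in Section 3.

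\section{Characters and the norm form}

A {\em character} of a finite abelian group $G$ is a homomorphism $\chi:G\to\mathbb{C}^*$, which we extend linearly to $\mathbb{C}[G]$. It is {\em principal} if it is identically $1$ on $G$. We use two standard facts. First, the sum of $\chi$ over a subgroup $H$ is $|H|$ if $\chi$ is identically $1$ on $H$, and is $0$ otherwise. Second, two elements of $\mathbb{C}[G]$ are equal if every character takes the same value on both.

The following is one direction of the usual character criterion for PDS (see \cite{M1994}).

\begin{lemma}\label{crit}
Let $D$ be a $k$-subset of an abelian group $G$ of order $v$, with $e\notin D$ and $D^{(-1)}=D$. Suppose that there are numbers $\theta,\tau$ such that $\chi(D)\in\{\theta,\tau\}$ for all nonprincipal characters $\chi$. Then $D$ is a $(v,k,\lambda,\mu)$-PDS, where
$$\mu=\frac{(k-\theta)(k-\tau)}{v},\qquad \lambda=\mu+\theta+\tau.$$
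\end{lemma}

\begin{proof}
Both $(D-\theta e)(D-\tau e)$ and $\mu G$ are sent to $\mu v$ by the principal character, and to $0$ by all other characters. So they are equal, that is,
$$DD^{(-1)}=D^2=\mu G+(\theta+\tau)D-\theta\tau e.$$
Now read off the coefficients of the nonidentity elements.
\end{proof}

Let $K=\F_n$ and $L=\F_{n^2}$. For $y\in L$, put $\bar y=y^n$ and $N(y)=y\bar y=y^{n+1}$. Since $L^*$ is cyclic of order $(n+1)(n-1)$, the norm $N$ takes each value in $K^*$ exactly $n+1$ times on $L^*$.

Let $\psi(x)=\exp(2\pi i\,{\rm Tr}_{K/\F_p}(x)/p)$ be the canonical additive character of $K$. As $b\bar y+\bar by={\rm Tr}_{L/K}(\bar by)$, the characters of the additive group of $K\times L$ are
$$\chi_{a,b}(x,y)=\psi(ax+b\bar y+\bar by),\qquad (a,b)\in K\times L,$$
and only $\chi_{0,0}$ is principal.

The next lemma is the well-known evaluation of the Fourier transform of a Kasami bent function (see, for example, \cite{HK} for odd $p$).

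\begin{lemma}\label{square}
For $c\in K^*$ and $b\in L$,
$$\sum_{y\in L}\psi\big(cN(y)+b\bar y+\bar by\big)=-n\,\psi\big(-N(b)/c\big).$$
\end{lemma}

\begin{proof}
Since $\bar c=c$, we can complete the square:
$$cN(y)+b\bar y+\bar by=cN(y+b/c)-N(b)/c.$$
Substitute $z=y+b/c$, and note that
\[
\sum_{z\in L}\psi\big(cN(z)\big)=1+(n+1)\sum_{x\in K^*}\psi(cx)=1-(n+1)=-n.\qedhere
\]
\end{proof}

\section{Partial difference sets from the norm form}

Let $R$ be any $r$-dimensional $\F_q$-subspace of $K$, so that $|R|=d$. Define
$$\D=\D_R=\{(x,y)\in K^*\times L\mid N(y)/x\in R\}.$$
This is exactly the set constructed in \cite{BXZ}, as we check in Remark \ref{same}.

\begin{theorem}\label{MT}
The set $\D$ is a regular PDS in the additive group of $\F_{q^m}\times\F_{q^{2m}}$, with parameters
\begin{align*}
v&=q^{3m},& \lambda&=q^m-q^r+(q^{m+r}-q^m+q^r)(q^r-2),\\
k&=(q^{m+r}-q^m+q^r)(q^m-1),& \mu&=(q^{m+r}-q^m+q^r)(q^r-1).
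\end{align*}
\end{theorem}

\begin{proof}
Clearly $(0,0)\notin\D$, and $-\D=\D$ because $-R=R$. Split $\D$ into $d$ parts according to the value $s=N(y)/x\in R$. The part with $s=0$ is $K^*\times\{0\}$, and the part with $s\neq0$ is $\{(N(y)/s,\,y)\mid y\in L^*\}$. Hence
$$k=|\D|=(n-1)+(d-1)(n^2-1)=\ell(n-1).$$
Let $(a,b)\ne(0,0)$. Adjoining $(0,0)$ to each of the $d$ parts and summing $\chi_{a,b}$ over them gives
\begin{equation}\label{sum}
\chi_{a,b}(\D)+d=\sum_{x\in K}\psi(ax)+\sum_{s\in R\setminus\{0\}}\ \sum_{y\in L}\psi\Big(\frac as N(y)+b\bar y+\bar by\Big).
\end{equation}

\begin{description}
\item[Case (i)] $a=0$. The first sum in (\ref{sum}) is $n$. Since $b\ne0$, each sum over $y$ is the sum of a nonprincipal character over $L$, and so is $0$. Thus $\chi_{a,b}(\D)+d=n$.

\item[Case (ii)] $a\ne0$. The first sum in (\ref{sum}) is $0$, and Lemma \ref{square} with $c=a/s$ gives
\begin{align*}
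\chi_{a,b}(\D)+d&=-n\sum_{s\in R\setminus\{0\}}\psi\big(-sN(b)/a\big)\\
&=n-n\sum_{s\in R}\psi\big(-sN(b)/a\big).
\end{align*}
The last sum is the sum of an additive character of $K$ over the subgroup $R$, so it is $0$ or $d$.
\end{description}

In both cases $\chi_{a,b}(\D)$ equals $\theta=n-d$ or $\tau=n-d-nd=-\ell$. We have
$$k-\theta=n(\ell-d)=n^2(d-1),\qquad k-\tau=n\ell,\qquad v=n^3.$$
By Lemma \ref{crit}, $\D$ is a PDS with $\mu=\ell(d-1)$ and $\lambda=n-d+\ell(d-2)$.
\end{proof}

\begin{remark}\label{same}
Let $\alpha$ be a primitive element of $L$. Put $\omega=N(\alpha)$, $h=(n-1)/(q-1)$, $C_j=\alpha^j\langle\alpha^h\rangle$ and $T=\{t\mid 0\le t<h,\ \omega^t\in R\}$. The set in \cite[Theorem 3.2]{BXZ} is
$$\D'=\bigcup_{i=0}^{h-1}\Big(\omega^i\F_q^*\times\bigcup_{t\in T}C_{i+t}\Big)\cup\big(K^*\times\{0\}\big).$$
Both $\D$ and $\D'$ lie in $K^*\times L$ and contain $K^*\times\{0\}$. Since $\F_q^*=\langle\omega^h\rangle$, a point $(\omega^i,\alpha^j)$ lies in $\D'$ if and only if $j-i$ is congruent modulo $h$ to an element of $T$. As $R$ is an $\F_q$-subspace, this says that $\omega^{j-i}=N(\alpha^j)/\omega^i$ lies in $R$. Therefore $\D'=\D$.
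\end{remark}

\begin{remark}
For $c\in K^*$ we have $N(cy)/(cx)=c\,N(y)/x$, so $c\D_R=\D_{cR}$. Thus $c\D=\D$ if and only if $cR=R$. This holds for all $c\in\F_q^*$, but not for all $c\in K^*$, because $\{0\}\ne R\ne K$. So $\D$ is not the set of vectors representing a point set of PG$(2,n)$, in agreement with \cite{BBM1997} and with the corresponding remark in \cite{BXZ}.
\end{remark}

Passing to the Cayley graph of $\D$, we obtain the following.

\begin{corollary}
For every prime power $q$ and all integers $m\ge2$ and $1\le r<m$, some Cayley graph on the elementary abelian group of order $q^{3m}$ is strongly regular with parameters {\rm(\ref{par})}.
\end{corollary}

\section{Conclusions}

We have derived the theorem of Bao, Xiang and Zhao from one completion of the square and one character sum over a subgroup. The computation also identifies the dual PDS. Let $R^\perp=\{u\in K\mid\psi(us)=1\text{ for all }s\in R\}$, an $\F_q$-subspace of dimension $m-r$. By Cases (i) and (ii), $\chi_{a,b}(\D_R)=-\ell$ exactly when $(a,b)\in\D_{R^\perp}$. This recovers, for these sets, the duality between $r$ and $m-r$ found in \cite{DHJP,LDHJP}.

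The definition of $\D$ also shows how it is related to Denniston's arcs. Regard $L$ as the affine plane over $K$. For even $n$, the set $\{y\in L\mid N(y)\in R\}$ is a Denniston arc, and the corresponding PDS is $\{(x,y)\in K^*\times L\mid N(y)/x^2\in R\}$. The group automorphism $(x,y)\mapsto(x^2,y)$ carries this PDS onto $\D$. So $\D$ is obtained by replacing $x^2$ with $x$ in Denniston's construction. This leaves the graph unchanged when $n$ is even, and gives a construction that remains valid when $n$ is odd.

Our argument relies on $L/K$ being quadratic, and it does not cover the larger family of \cite{LDHJP}. It would be interesting to know whether that family has an equally short proof.

\end{document}
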